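\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,algorithm,algpseudocode,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}

\DeclareMathOperator{\HHdim}{HHdim}
\DeclareMathOperator{\NRD}{NRD}
\DeclareMathOperator{\CL}{CL}
\DeclareMathOperator{\sol}{sol}
\DeclareMathOperator{\scp}{scope}
\DeclareMathOperator{\first}{first}
\DeclareMathOperator{\Need}{Need}
\DeclareMathOperator{\wt}{wt}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\EE}{\mathbb{E}}

\title{Non-Redundancy Characterizes the Randomized\\
Query Complexity of Constraint Acquisition}
\author{Claude}
\date{Autonomous unpublished manuscript}

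\begin{document}
\maketitle

\begin{abstract}
In constraint acquisition, a learner must identify a hidden constraint network
on $n$ variables by asking whether partial assignments violate it.
In 2020, Bessiere, Carbonnel and Katsirelos bounded the number of queries
from below by the \emph{non-redundancy} of the candidate constraints,
and from above by their \emph{chain length} times $O(\log n)$.
Which parameter governs the problem has remained open.
We resolve this question for randomized learners.

Our main result is a zero-error algorithm that makes $O(k\log^{r+1}n)$ queries
in expectation, where $k$ is the non-redundancy and $r$ is the arity.
This is optimal up to the polylogarithmic factor for every finite constraint
language, and even for every set of candidates drawn from such a language.
The proof builds on the heavy-hitter dimension of Braverman, Krauthgamer and Yang.
We arrange that every negative answer reveals an item that a universal sketch
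would have stored, and so turn a bound on space into a bound on queries.

We also give candidate sets on which the chain-length bound is far from tight,
and a deterministic learner that makes $\widetilde O(k^2)$ queries,
or $\widetilde O(kn)$ over a fixed finite domain.
\end{abstract}

\section{Introduction}

Constraint networks are a standard way to describe combinatorial problems,
but writing one down takes expertise.
\emph{Constraint acquisition} aims to learn the network from a user
who can only recognize bad examples.
In the model of Bessiere et al.~\cite{BCH13}, the learner knows a set $B$ of
candidate constraints on $n$ variables, called the \emph{bias},
and the user holds a \emph{target} $T\subseteq B$.
The learner may assign values to any subset of the variables and ask whether
this partial assignment violates a constraint of $T$.
It must output a network that has the same solutions as $T$.

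How many queries are required?
Bessiere, Carbonnel and Katsirelos~\cite{BCK20} began a systematic study of this
question using two parameters.
The \emph{non-redundancy} $\NRD(B)$ is the size of a largest subset of $B$
in which no constraint is implied by the others.
The \emph{chain length} $\CL(B)$ is the length of a longest sequence in $B$
in which no constraint is implied by the earlier ones.
Taking $B$ to be all the constraints of a fixed language, they showed that
$\Omega(\NRD(B))$ queries are necessary and $O(\CL(B)\log n)$ queries suffice.

Chain length enters for a natural reason.
Each negative answer teaches the learner a new constraint,
but that constraint may be weak, and be superseded by the next one.
The learner may thus climb a long chain although a small part of $T$
implies all the rest.
Whether the chain-length bound is tight was listed as open
by Brakensiek, Guruswami and Putterman in May 2026~\cite[Section~1.2.2]{BGP26a},
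and the same authors have since separated the two parameters~\cite{BGP26b}.

Our \emph{main contribution} is to determine the randomized query complexity
of \emph{every} bias, up to a polylogarithmic factor.
Throughout, the arity $r$ is a constant, and so is the number of candidates
on any $r$ variables.
The latter holds for every finite language, over any domain.
The notation $\widetilde O(\cdot)$ hides factors polylogarithmic in $n$.

\begin{theorem}[Informal Statement of Theorems~\ref{thm:main} and~\ref{thm:lower}]
For every bias $B$ there is a randomized learner that is always correct
and makes $O(\NRD(B)\log^{r+1}n)$ queries in expectation on every target.
Every learner, even one that errs with probability $1/3$,
needs $\Omega(\NRD(B))$ queries.
\end{theorem}

The learner never makes more than $O(\CL(B)\log n)$ queries,
so nothing is lost relative to the earlier bound.
It is also close to an existing algorithm.
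It is essentially \textsc{QuAcq}~\cite{BCH13} with greedily chosen examples,
run after shuffling the variables \emph{once}.
What is new is the proof that this single shuffle suffices.

Table~\ref{tab:examples} shows some examples.
Every upper bound on non-redundancy now becomes a learning algorithm.
For instance, the relation ``$x+y+z=0$ and $(x,y,z)\ne(0,0,0)$''
over $\mathbb Z_3$ has non-redundancy $\widetilde O(n^{1.6})$~\cite{BG25},
so its networks can be learned with $\widetilde O(n^{1.6})$ queries.

\begin{table}[htb]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lccc}
\hline\hline
Bias & $\NRD$ & $\CL$ & Queries\\
\hline
equalities $x_i=x_j$ & $n-1$ & $n-1$ & $\Theta(n\log n)$\\
clauses with $r$ literals & $\Theta(n^r)$ & $\Theta(n^r)$ & $\Theta(n^r)$\\
\hline
equalities with thresholds & $\le n-1$ & $\binom nr$ & $O(n\log^{r+1}n)$\\
a Boolean bias of arity $4$ & $\le n^3e^{-\Omega(\log^\gamma n)}$
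  & $\Theta(n^3)$ & $\le n^3e^{-\Omega(\log^\gamma n)}$\\
\hline
\end{tabular}
\caption{Examples. The first two rows are standard, and the last two are proved
in Section~\ref{sec:separation}. Here $\gamma>0$ is an absolute constant.}
\label{tab:examples}
\end{table}

The last two rows show that the gain can exceed every power of $\log n$.

\begin{theorem}[Informal Statement of Theorems~\ref{thm:threshold} and~\ref{thm:boolean}]
The chain-length bound is not tight.
Some biases of chain length $\Theta(n^r)$ can be learned with $\widetilde O(n)$ queries.
A super-polylogarithmic gap occurs even when all candidates use
one fixed Boolean relation.
\end{theorem}

\paragraph{Variants of the problem.}
Our main algorithm is randomized, and the target is fixed before its coins are tossed.
We do not know whether a deterministic learner can match it.
We do prove that deterministic learning is polynomial in the non-redundancy,
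however large the chain length is.

\begin{theorem}[Informal Statement of Theorem~\ref{thm:det}]
Every bias $B$ has a deterministic learner that makes $\widetilde O(\NRD(B)^2)$ queries.
Over a fixed finite domain, it makes $\widetilde O(n\cdot\NRD(B))$ queries.
\end{theorem}

\paragraph{Summary.}
Table~\ref{tab:summary} collects the bounds. Its first row is the main result.

\begin{table}[htb]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llcc}
\hline\hline
Learner & Domain & Queries & Source\\
\hline
randomized & any & $\widetilde\Theta(\NRD)$ & Theorems~\ref{thm:main}, \ref{thm:lower}\\
\hline
deterministic & any & $\widetilde O(\NRD^2)$ & Theorem~\ref{thm:det}\\
deterministic & fixed, finite & $\widetilde O(n\cdot\NRD)$ & Theorem~\ref{thm:det}\\
deterministic & fixed, finite & $O(\CL\cdot\log n)$ & \cite{BCK20}\\
\hline
\end{tabular}
\caption{Our bounds and the previous general upper bound.}
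\label{tab:summary}
\end{table}

\subsection{Related Work}

Our starting point is the work of Braverman, Krauthgamer and Yang~\cite{BKY18}
on estimating, from a single sketch, the number of distinct stream items
inside every member of a set system.
Their sketch shares its randomness among all the sets,
and it keeps a sampled item only while some set \emph{needs} it.
The number of items kept at each of $O(\log n)$ sampling rates is then controlled
by the heavy-hitter dimension, however many sets there
are~\cite[Proposition~2.5]{BKY18}.
We use this idea for a problem that their paper does not consider.

Non-redundancy also governs the size of sparsifiers for constraint
satisfaction problems~\cite{BG25,LMW26} and has been used to characterize
their streaming decidability~\cite{SV26}.
See~\cite{BCG26} for recent upper bounds on it.
In those settings the algorithm reads the constraints, so it can sample them.
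Our learner cannot.
We claim no novelty for separating non-redundancy from chain length,
which was done in~\cite{BGP26b}.
Our examples serve to show that, for a bias, the gap can outweigh our logarithmic factors.

Several other ingredients are known.
The main loop and the search for a violated scope come from~\cite{BCH13},
and finding the lexicographically preferred conflict goes back to Junker~\cite{Jun04}.
The case $r=1$ of Proposition~\ref{prop:needed} is a standard backward
analysis~\cite{Sei93}, related to Clarkson's sampling bound~\cite{Cla95}
and to Cohen's least-element lists~\cite{Coh97}.
Angluin and Dohrn~\cite{AD17} showed that random counterexamples speed up learning
with equivalence queries; there the randomness is supplied by the teacher.
Our deterministic learner is a halving algorithm that avoids
approximate fingerprints in the sense of Angluin~\cite{Ang90}.

\subsection{Preliminaries}

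Let $X$ be a set of $n\ge2$ variables with values in a domain $D$, possibly infinite.
A \emph{constraint} $c$ consists of a nonempty set $\scp(c)\subseteq X$
of at most $r$ variables, and a set of allowed assignments to these variables.
A \emph{partial assignment} $\tau\in D^Y$, where $Y\subseteq X$,
\emph{violates} $c$ if $\scp(c)\subseteq Y$ and the restriction of $\tau$
to $\scp(c)$ is not allowed.
For a set $C$ of constraints, $\sol(C)\subseteq D^X$ is the set of
full assignments that violate none of them.

A \emph{bias} is a set $B$ of constraints such that every set of at most $r$ variables
contains the scopes of at most $g$ of them.
In particular $|B|\le gn^r$.
We treat $r$ and $g$ as constants, and $O(\cdot)$ may depend on them.
If $B$ is built from a finite language $\Gamma$ of relations of arity at most $r$,
then we may take $g=|\Gamma|r^r$.

\begin{problem}[Constraint Acquisition]
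The learner is given a bias $B$ and an oracle for a hidden target $T\subseteq B$.
The oracle \emph{rejects} a partial assignment that violates some constraint of $T$,
and \emph{accepts} all others.
The learner must output $L\subseteq B$ with $\sol(L)=\sol(T)$.
\end{problem}

A set $\cN$ of constraints is \emph{non-redundant} if each $c\in\cN$ is violated
by some solution of $\cN\setminus\{c\}$, which we call a \emph{witness} for $c$.
A sequence $c_1,\dots,c_\ell$ is a \emph{chain} if each $c_i$ is violated
by some solution of $\{c_1,\dots,c_{i-1}\}$.
We write $\NRD(C)$ and $\CL(C)$ for the largest size of a non-redundant set
and of a chain inside $C$.
Clearly $\NRD(C)\le\CL(C)$, and both are monotone in $C$.
Finally, $H_n=\sum_{i=1}^n1/i$, with $H_0=0$.

\subsection{Technical Overview}

\paragraph{Accepted Examples.}
The learner repeatedly proposes a solution of the constraints it has learned.
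Let $k=\NRD(B)$.
Some such solution violates a $1/k$ fraction of the candidates that are still in doubt,
and if it is accepted then all of these are ruled out.
Hence only $O(k\log n)$ proposals are accepted.

\paragraph{Rejected Examples.}
Suppose for a moment that the constraints of $T$ had random priorities,
and that each rejection revealed the violated constraint of smallest priority.
Call a constraint \emph{needed} if it is the one revealed for some assignment.
The needed constraints are what a universal sketch for the family of violation sets
would store, and there are $O(k\log n)$ of them in expectation.
Every rejection reveals a new one.
Since the priorities are shared by all assignments,
it does not matter that the proposals depend on earlier answers.

\paragraph{Priorities on Variables.}
Partial queries cannot implement such priorities.
They only test whether a set of variables contains a violated scope,
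and with such tests even estimating the number of edges of a graph
can take polynomially many queries~\cite{CLW20}.
We therefore order the \emph{variables} at random,
and compare scopes by their last variable, then their second last, and so on.
The first violated scope in this order can be found by $r$ binary searches.

This order on scopes is highly correlated,
and our main technical step shows that it still produces few needed scopes.
We peel off the last variable, which leaves a problem of arity $r-1$.
The key inequality, Lemma~\ref{lem:links}, says that the heavy-hitter dimensions
of these smaller problems \emph{add up} to $O(k)$.
Each level of the recursion then costs one factor of $O(\log n)$.

\paragraph{Deterministic Learning.}
Without randomness we cannot control which constraint is revealed.
We instead choose a proposal for which every possible revelation
eliminates a $1/k$ fraction of the remaining useful proposals.

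\section{The Query Complexity of Constraint Acquisition}

This section proves that the randomized query complexity is characterized
by the following quantity.
We use its description by permutation submatrices~\cite[Lemma~2.2]{BKY18}.

\begin{definition}[Heavy-Hitter Dimension~\cite{BKY18}]
Let $\cS$ be a set system on a finite ground set.
A set $N$ is \emph{isolated} by $\cS$ if for every $i\in N$ there is $s\in\cS$
with $s\cap N=\{i\}$.
The \emph{heavy-hitter dimension} $\HHdim(\cS)$ is the largest size of an isolated set.
\end{definition}

Section~\ref{sec:properties} relates this dimension to non-redundancy,
and Section~\ref{sec:algorithm} gives the learner.
The lower bound is in Section~\ref{sec:lower},
and the comparison with chain length is in Section~\ref{sec:separation}.

\subsection{Properties of Heavy-Hitter Dimension}\label{sec:properties}

For a full assignment $\sigma\in D^X$, define
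\[
V(\sigma)=\{c\in B:\ \sigma\text{ violates }c\},
\qquad
E(\sigma)=\{\scp(c):\ c\in V(\sigma)\cap T\}.
\]
The learner can compute $V(\sigma)$, while $E(\sigma)$ is hidden from it.
The restriction $\sigma_{|Y}$ is rejected exactly when
some member of $E(\sigma)$ is contained in $Y$.

\begin{lemma}[Violation Sets]\label{lem:dictionary}
The set system $\{V(\sigma):\sigma\in D^X\}$ has heavy-hitter dimension $\NRD(B)$.
The set system $\cS_T=\{E(\sigma):\sigma\in D^X\}$ has heavy-hitter dimension
at most $\NRD(T)$.
\end{lemma}

\begin{proof}
The first claim restates the definitions.
For the second, let the scopes $S_1,\dots,S_\ell$ be isolated
by $E(\sigma_1),\dots,E(\sigma_\ell)$, respectively.
Choose $c_i\in T$ with scope $S_i$ that is violated by $\sigma_i$.
For $j\ne i$ we have $S_j\notin E(\sigma_i)$, so $\sigma_i$ satisfies $c_j$.
Thus $\{c_1,\dots,c_\ell\}$ is non-redundant.
\end{proof}

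Passing to a subfamily cannot increase the dimension.
We use this together with the next lemma,
whose minimality argument appears in the proof of~\cite[Proposition~2.5]{BKY18}.

\begin{lemma}[Minimal Covers]\label{lem:cover}
Let $\cS$ be a nonempty set system with $\HHdim(\cS)\le k$, where $k\ge1$.
\begin{enumerate}
\item[(a)] If $U\subseteq\bigcup_{s\in\cS}s$, then some $s\in\cS$ has $|s\cap U|\ge|U|/k$.
\item[(b)] There is $s\in\cS$ such that every element of $s$ lies in at least
$|\cS|/k$ members of $\cS$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take an inclusion-minimal subfamily that covers $U$.
Each of its members contains an element of $U$ that lies in no other member.
These elements form an isolated set, so the subfamily has at most $k$ members.

For (b), call an element \emph{rare} if it lies in fewer than $|\cS|/k$ members.
Suppose that every member contains a rare element,
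and let $N$ be an inclusion-minimal set of rare elements that meets every member.
By minimality $N$ is isolated, so $|N|\le k$.
But then $N$ meets fewer than $|\cS|$ members, a contradiction.
\end{proof}

\subsection{Randomized Learning Algorithm}\label{sec:algorithm}

We first bound the number of needed scopes, in purely combinatorial terms.
An \emph{$r$-bounded hypergraph} on $X$ is a set of subsets of $X$,
called \emph{edges}, each of size at most $r$.
The empty edge is allowed.
A family $\cS$ of such hypergraphs is a set system whose ground elements are edges,
so $\HHdim(\cS)$ is defined.

An \emph{order} is a bijection $\pi:X\to[n]$.
Give each $S\subseteq X$ the weight $\wt(S)=\sum_{v\in S}2^{\pi(v)}$.
Distinct sets have distinct weights.
For a hypergraph $E$ with at least one edge, let $\first_\pi(E)$ be its lightest edge.
The \emph{needed} edges are
\[
\Need(\cS,\pi)=\{\first_\pi(E):\ E\in\cS,\ E\ne\emptyset\}.
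\]

\begin{proposition}[Few Needed Edges]\label{prop:needed}
Let $n,r\ge0$, and let $\cS$ be a family of $r$-bounded hypergraphs on $n$ vertices.
For a uniformly random order $\pi$,
\[
\EE\,|\Need(\cS,\pi)|\le(1+erH_n)^r\cdot\HHdim(\cS).
\]
\end{proposition}

The proof is an induction on $r$ through the following families.
For $v\in Z\subseteq X$ and a hypergraph $E$, put
\[
E_{v,Z}=\{S\setminus\{v\}:\ S\in E,\ v\in S\subseteq Z\},
\]
and define the \emph{link family}
\[
\cS_{v,Z}=\{E_{v,Z}:\ E\in\cS,\ \text{every edge of $E$ inside $Z$ contains $v$}\}.
\]
This is a family of $(r-1)$-bounded hypergraphs on $Z\setminus\{v\}$.

\begin{lemma}[Links Share the Dimension]\label{lem:links}
Let $\cS$ be a family of $r$-bounded hypergraphs, where $r\ge1$.
For every $Z\subseteq X$,
\[
\sum_{v\in Z}\HHdim(\cS_{v,Z})\le er\cdot\HHdim(\cS).
\]
\end{lemma}

\begin{proof}
For each $v\in Z$, take a largest set isolated by $\cS_{v,Z}$,
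and add $v$ to each of its edges.
This gives a set $N_v$ of $\HHdim(\cS_{v,Z})$ edges,
all of which contain $v$ and lie inside $Z$.
For each $S\in N_v$ there is a hypergraph $E^{v,S}\in\cS$ such that
\begin{equation}\label{eq:witness}
E^{v,S}\cap N_v=\{S\},
\qquad\text{and every edge of $E^{v,S}$ inside $Z$ contains $v$.}
\end{equation}

Mark each vertex of $Z$ independently with probability $1/r$.
\emph{Keep} a pair $(v,S)$ with $S\in N_v$ if $v$ is marked
and no other vertex of $S$ is marked.
Each pair is kept with probability at least $\frac1r(1-\frac1r)^{r-1}\ge\frac1{er}$,
reading $0^0$ as $1$.
Fix a marking that keeps at least $\frac1{er}\sum_v|N_v|$ pairs,
and let $N$ be the set of their edges.
An edge of $N$ determines its unique marked vertex,
so $|N|$ equals the number of kept pairs.

It remains to show that $N$ is isolated by $\cS$.
Let $(v,S)$ and $(v',S')$ be kept pairs with $S'\in E^{v,S}$.
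Since $S'\subseteq Z$, the second part of~\eqref{eq:witness} gives $v\in S'$.
The vertex $v$ is marked and $v'$ is the only marked vertex of $S'$, so $v'=v$.
Hence $S'\in N_v$, and the first part of~\eqref{eq:witness} gives $S'=S$.
Thus $E^{v,S}\cap N=\{S\}$ for every kept pair, and $|N|\le\HHdim(\cS)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:needed}]
Let $k=\HHdim(\cS)$ and $\lambda=1+erH_n$.
If the empty edge is needed then it occurs in some hypergraph, so $k\ge1$.
It therefore contributes at most $k$ to the count.
This proves the case $r=0$, in which there are no other edges.

Let $r\ge1$.
For $i\in[n]$, let $v_i$ be the $i$-th vertex under $\pi$,
and let $Z_i=\{v_1,\dots,v_i\}$.
Consider a nonempty needed edge $S=\first_\pi(E)$ whose last vertex is $v_i$.
Every subset of $Z_i\setminus\{v_i\}$ has weight less than $2^i\le\wt(S)$,
so none of them is an edge of $E$.
Hence $E_{v_i,Z_i}$ belongs to $\cS_{v_i,Z_i}$.
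Removing $v_i$ lowers all weights by the same amount,
so $S\setminus\{v_i\}$ is the lightest edge of $E_{v_i,Z_i}$.
Writing $\pi_i$ for the order induced on $Z_i\setminus\{v_i\}$, we conclude that
\[
|\Need(\cS,\pi)|\le k+\sum_{i=1}^n|\Need(\cS_{v_i,Z_i},\pi_i)|.
\]

Given $Z_i$ and $v_i$, the order $\pi_i$ is uniform.
By induction, the $i$-th term has conditional expectation at most
$\lambda^{r-1}\HHdim(\cS_{v_i,Z_i})$.
Given only $Z_i$, the vertex $v_i$ is uniform in $Z_i$,
so Lemma~\ref{lem:links} yields $\EE\HHdim(\cS_{v_i,Z_i})\le erk/i$.
Summing over $i$,
\[
\EE\,|\Need(\cS,\pi)|\le k+\lambda^{r-1}\cdot erkH_n
=k\bigl(1+\lambda^{r-1}(\lambda-1)\bigr)\le k\lambda^r.\qedhere
\]
\end{proof}

Algorithm~\ref{alg:scope} turns a rejected assignment into a needed scope,
and then learns what the target says about that scope.
Call two assignments to a set $S$ \emph{alike} if they violate the same constraints of $B$.
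For $|S|\le r$ there are at most $2^g$ classes of alike assignments,
and the oracle's answer is constant on each class.

\begin{algorithm}[htb]
\caption{Learn-Scope}\label{alg:scope}
\begin{algorithmic}[1]
\State \textbf{Input:} a rejected assignment $\sigma\in D^X$, and an order $\pi$ that identifies $X$ with $[n]$
\State $S\gets\emptyset$, \ $b\gets n$
\Repeat
\State find by binary search the least $i\in[b]$ such that $\sigma_{|S\cup[i]}$ is rejected
\State $S\gets S\cup\{i\}$, \ $b\gets i-1$
\Until{$\sigma_{|S}$ is rejected}
\State query one assignment from each class of alike assignments to $S$
\State \Return all $c\in B$ with $\scp(c)\subseteq S$ that no accepted assignment to $S$ violates
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:scope}
Algorithm~\ref{alg:scope} makes at most $r(\lceil\log_2n\rceil+1)+2^g$ queries,
and ends with $S=\first_\pi(E(\sigma))$.
Its output $C$ contains every $c\in T$ with $\scp(c)\subseteq S$,
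and satisfies $\sol(T)\subseteq\sol(C)$.
\end{lemma}

\begin{proof}
Let $F=\first_\pi(E(\sigma))$, which is a nonempty set.
We maintain the invariant $S=F\setminus[b]$, which holds initially.
Under this invariant, for every $0\le i\le b$,
\begin{equation}\label{eq:search}
\sigma_{|S\cup[i]}\text{ is rejected}\iff F\subseteq S\cup[i].
\end{equation}
The direction from right to left holds because $F\in E(\sigma)$.
For the other direction, suppose that $F$ has an element $j$ with $i<j\le b$.
Every subset of $S\cup[i]$ has weight less than
$\wt(S)+2^{i+1}\le\wt(S)+2^j\le\wt(F)$.
Hence no such subset belongs to $E(\sigma)$, and the query is accepted.

By~\eqref{eq:search}, the binary search finds the largest element of $F\setminus S$,
which preserves the invariant.
The stopping test is the case $i=0$ of~\eqref{eq:search},
so the loop ends exactly when $S=F$.
There are at most $r$ iterations, which gives the query bound.

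No accepted assignment to $S$ violates a constraint of $T$.
So every $c\in T$ with $\scp(c)\subseteq S$ belongs to $C$.
Finally, a solution of $T$ restricts to an accepted assignment to $S$,
and therefore satisfies $C$.
\end{proof}

The full learner is Algorithm~\ref{alg:main}.
It maintains a set $L$ of learned constraints,
and a set $P$ of candidates known to lie outside $T$.
The candidates still in doubt are
\[
U(L,P)=\bigcup_{\sigma\in\sol(L)}V(\sigma)\setminus P .
\]
This set can only shrink as $L$ and $P$ grow.

\begin{algorithm}[htb]
\caption{Randomized Learner for a Bias $B$}\label{alg:main}
\begin{algorithmic}[1]
\State \textbf{Initialize:} $L\gets\emptyset$, \ $P\gets\emptyset$, \ $\pi\gets$ a uniformly random order of $X$
\While{$U(L,P)\ne\emptyset$}
\State choose $\sigma\in\sol(L)$ that maximizes $|V(\sigma)\setminus P|$\label{line:choose}
\State query $\sigma$\label{line:query}
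\If{$\sigma$ is accepted}
\State $P\gets P\cup V(\sigma)$
\Else
\State $L\gets L\cup\text{Learn-Scope}(\sigma,\pi)$ \Comment{the same $\pi$ in every round}
\EndIf\label{line:end}
\EndWhile
\State \Return $L$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
For every bias $B$ and target $T\subseteq B$, Algorithm~\ref{alg:main} halts
and outputs $L\subseteq B$ with $\sol(L)=\sol(T)$.
Its expected number of queries is
\[
O\bigl(\NRD(B)\log n+\NRD(T)\log^{r+1}n\bigr).
\]
Moreover, for every choice of $\pi$ it makes $O(\CL(B)\log n)$ queries.
\end{theorem}

\begin{proof}
Let $k=\NRD(B)$.
If $k=0$ then no candidate can be violated, and the algorithm correctly stops at once.
Assume $k\ge1$.

\emph{Correctness.}
At all times $P\cap T=\emptyset$, and $\sol(T)\subseteq\sol(L)$ by Lemma~\ref{lem:scope}.
When $U(L,P)$ is empty, every solution of $L$ satisfies $B\setminus P\supseteq T$.
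Hence $\sol(L)=\sol(T)$ on termination.

\emph{Accepted rounds.}
Write $U=U(L,P)$.
Apply Lemma~\ref{lem:cover}(a) to $\{V(\sigma):\sigma\in\sol(L)\}$,
whose dimension is at most $k$ by Lemma~\ref{lem:dictionary}.
It shows that the assignment chosen in line~\ref{line:choose} violates
at least $|U|/k$ members of $U$.
If it is accepted, these members leave $U$.
After $t$ accepted rounds we thus have $|U|\le|B|e^{-t/k}$,
so there are at most $k\ln|B|+1=O(k\log n)$ such rounds.

\emph{Rejected rounds.}
Let $\sigma_1,\sigma_2,\dots$ be the rejected proposals,
and put $S_i=\first_\pi(E(\sigma_i))$.
By Lemma~\ref{lem:scope}, the round of $\sigma_i$ adds to $L$
every constraint of $T$ with scope $S_i$.
Later proposals satisfy $L$, so
\begin{equation}\label{eq:new}
S_i\notin E(\sigma_j)\qquad\text{for all } j>i.
\end{equation}
As $S_j\in E(\sigma_j)$, the scopes $S_1,S_2,\dots$ are distinct.
All of them belong to $\Need(\cS_T,\pi)$, a set that depends only on $T$ and $\pi$.
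By Proposition~\ref{prop:needed} and Lemma~\ref{lem:dictionary},
the expected number of rejected rounds is at most $(1+erH_n)^r\NRD(T)$.
Each costs $O(\log n)$ queries, which proves the bound in expectation.

For the last claim, choose $c_i\in T$ with scope $S_i$ that is violated by $\sigma_i$.
By~\eqref{eq:new}, the sequence $c_1,c_2,\dots$ is a chain.
So there are at most $\CL(B)$ rejected rounds, and also $k\le\CL(B)$.
\end{proof}

\begin{remark}
For a fixed language over a finite domain, the loop test and line~\ref{line:choose}
amount to a maximization problem in NP.
The learner then runs in polynomial time with an NP oracle,
and it does not need to know $\NRD(B)$.
\end{remark}

\begin{remark}
A learner that knows $k=\NRD(B)$ can draw a fresh order after every
$\lceil2k(1+erH_n)^r\rceil$ rejected rounds, while keeping $L$ and $P$.
By Markov's inequality, each order finishes the run with probability at least $1/2$.
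Thus $O(k\log^{r+1}n\cdot\log(2/\delta))$ queries suffice with probability $1-\delta$.
\end{remark}

\subsection{Matching Lower Bound}\label{sec:lower}

The counting bound of~\cite{BCK20} also applies to randomized learners.
We include the proof for completeness.

\begin{theorem}\label{thm:lower}
Suppose that on every target $T\subseteq B$ a learner is correct with probability
at least $2/3$ and makes at most $q$ queries in expectation.
Then $q\ge(\NRD(B)-1)/6$.
\end{theorem}

\begin{proof}
Let $\cN\subseteq B$ be non-redundant of size $k=\NRD(B)$.
Its $2^k$ subsets have distinct solution sets,
since the witness for $c$ solves exactly those subsets that omit $c$.
Stop the learner if it tries to make more than $6q$ queries.
By Markov's inequality, it remains correct with probability at least $1/2$ on each target.
Some fixing of its coins is therefore correct on $2^{k-1}$ of these subsets.
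The resulting decision tree has at most $2^{6q}$ leaves,
and each leaf is correct for at most one subset.
\end{proof}

\begin{corollary}
Let $\Gamma$ be a finite constraint language, and let $B_n$ consist of all its
constraints on $n$ variables.
The randomized query complexity of learning $\Gamma$-networks on $n$ variables
is $\widetilde\Theta(\NRD(B_n))$.
\end{corollary}

\begin{remark}
One logarithmic factor is sometimes necessary.
Boolean equalities have non-redundancy $n-1$, but they define $2^{\Omega(n\log n)}$
distinct solution sets, so the same counting gives $\Omega(n\log n)$ queries.
The assumption that $g$ is bounded cannot simply be dropped either.
The bias $\{x=d: d\in D\}$ has non-redundancy at most $2$,
yet finding the one allowed value takes $\Omega(|D|)$ queries.
\end{remark}

\subsection{Separations from Chain Length}\label{sec:separation}

Our first example gives a polynomial gap over a domain of polynomial size.

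\begin{theorem}\label{thm:threshold}
For every $r\ge2$ and $n\ge r$ there is a bias $B$ of arity $r$, with $g=1$, such that
$\CL(B)=\binom nr$ and $\NRD(B)\le n-1$.
It can be learned with $O(n\log^{r+1}n)$ queries in expectation.
\end{theorem}

\begin{proof}
List the $r$-subsets of $X$ as $S_1,\dots,S_m$, and let $D=\{0,\dots,m\}$.
The constraint $c_t$ requires that the variables in $S_t$ share one value,
and that this value be at least $t$.
The constant assignment $t-1$ violates $c_t$ and satisfies all earlier constraints,
so $\CL(B)=m$.

Now scan a non-redundant set in decreasing order of $t$,
and track the connected components formed on $X$ by the scopes scanned so far.
If $S_t$ lay inside one component, the scanned constraints would force its variables
to share a value larger than $t$, and $c_t$ would be implied.
So each constraint merges components, and there are at most $n-1$ constraints.
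The query bound follows from Theorem~\ref{thm:main}.
\end{proof}

The second example uses a single Boolean relation.
A \emph{corner} is a triple of points $(a,b)$, $(a+d,b)$, $(a,b+d)$ with $d\ne0$.

\begin{theorem}[Jaber, Liu, Lovett, Ostuni and Sawhney~\cite{JLLOS25}]\label{thm:corners}
There is an absolute constant $\gamma>0$ such that for every sufficiently large
finite abelian group $G$, every corner-free subset of $G\times G$ has at most
$|G|^2\exp(-(\log|G|)^\gamma)$ points.
\end{theorem}

A corner-free subset of $[m]^2$ remains corner-free in $\mathbb Z_{2m}^2$,
so it has at most $m^2e^{-\Omega(\log^\gamma m)}$ points.

\begin{theorem}\label{thm:boolean}
There is a relation $R\subseteq\{0,1\}^4$ with the following property.
For every large $n$ divisible by $5$, some bias $B$ of $R$-constraints on $n$ variables
has $\CL(B)=(n/5)^3$, and can be learned with $n^3e^{-\Omega(\log^\gamma n)}$
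queries in expectation.
\end{theorem}

\begin{proof}
Let $R(x,y,z,u)$ be the conjunction of two conditions:
\begin{enumerate}
\item[(i)] if $x\ne z$ then $y=z$;
\item[(ii)] $x$, $z$ and $u$ are not all equal to $1$.
\end{enumerate}
Put $m=n/5$.
The variables are $x_a,y_b,u_j$ for $a,b,j\in[m]$, and $z_s$ for $s\in[2m]$.
The bias consists of the $m^3$ constraints $c(a,b,j)=R(x_a,y_b,z_{a+b},u_j)$.

\emph{Chain length.}
Sort the constraints lexicographically by $(a+b,a,j)$.
Given $(a,b,j)$, assign $1$ to $x_a$, $z_{a+b}$, $u_j$ and to all $y_{b'}$ with $b'>b$.
Assign $0$ to all other variables.
This violates $c(a,b,j)$.
An earlier constraint $c(a',b',j')$ is satisfied in each of four cases.
\begin{itemize}
\item If $a'=a$ and $b'=b$, then $j'<j$, so its entries have $x=z=1$ and $u=0$.
\item If $a'=a$ and $b'\ne b$, then $b'<b$, so $(x,y,z)=(1,0,0)$.
\item If $a'\ne a$ and $a'+b'=a+b$, then $a'<a$ and $b'>b$, so $(x,y,z)=(0,1,1)$.
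\item Otherwise $x=z=0$.
\end{itemize}
Hence the whole bias is a chain.

\emph{Non-redundancy.}
Let $\cN\subseteq B$ be non-redundant, and fix a witness for each of its members.
If the witness for $c(a,b,j)$ breaks condition~(i) there,
then it violates $c(a,b,j')$ for every $j'$.
So at most $m^2$ members of $\cN$ are of this kind.

For each $j$, let $A_j$ be the set of pairs $(a,b)$ such that $c(a,b,j)\in\cN$
and its witness breaks condition~(ii) there.
Suppose that $A_j$ contains a corner $(a,b)$, $(a+d,b)$, $(a,b+d)$.
The witness for $c(a,b+d,j)$ has $x_a=z_{a+b+d}=u_j=1$.
It satisfies $c(a,b,j)$, so (ii) gives $z_{a+b}=0$, and then (i) gives $y_b=0$.
It also satisfies $c(a+d,b,j)$, so (ii) gives $x_{a+d}=0$, and then (i) gives $y_b=1$.
This is a contradiction, so every $A_j$ is corner-free.

By Theorem~\ref{thm:corners}, $|\cN|\le m^2+m^3e^{-\Omega(\log^\gamma m)}$,
where we may assume $\gamma<1$.
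The factor $\log^5n$ from Theorem~\ref{thm:main} is absorbed in the exponent.
\end{proof}

\section{Deterministic Learning}

We now remove the randomness, at the price of a weaker bound.
Let $M$ be the number of distinct sets $V(\sigma)$, and let $k=\NRD(B)$.
Then $M\le|D|^n$ when $D$ is finite.
Also $M\le(|B|+1)^k$ by the Sauer--Shelah lemma~\cite{Sau72,She72},
because a shattered set is isolated and so the VC-dimension
is at most $k$~\cite[Section~2.5]{BKY18}.

\begin{theorem}\label{thm:det}
Every bias $B$ has a deterministic learner that makes $O(k\log(2M)\log^2n)$ queries.
This is $O(k^2\log^3n)$ in general, and $O(kn\log^2n)$ over a fixed finite domain.
\end{theorem}

\begin{proof}
Assume $k\ge1$.
We run Algorithm~\ref{alg:main} with an arbitrary fixed order $\pi$,
and change only the choice of $\sigma$.
The proof of correctness is unaffected.

The run is divided into phases.
Let $u\ge1$ be the size of $U(L,P)$ at the start of a phase.
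During the phase, consider the family
\[
\cH=\Bigl\{V(\sigma):\ \sigma\in\sol(L),\ |V(\sigma)\setminus P|\ge\frac u{2k}\Bigr\},
\]
which can only shrink as $L$ and $P$ grow.
While $\cH$ is nonempty, use Lemma~\ref{lem:cover}(b) to choose $\sigma\in\sol(L)$
with $V(\sigma)\in\cH$ such that every constraint in $V(\sigma)$ lies in at least
$|\cH|/k$ members of $\cH$.
Then execute lines~\ref{line:query}--\ref{line:end}.
The phase ends when $\cH$ is empty.

An accepted proposal removes at least $u/(2k)$ constraints from $U(L,P)$.
This happens at most $2k$ times in the phase.
A rejected proposal $\sigma$ adds to $L$ some constraint in $V(\sigma)$,
by Lemma~\ref{lem:scope}.
Every member of $\cH$ that contains this constraint then leaves $\cH$,
so $|\cH|$ drops by at least a $1/k$ fraction.
This happens at most $k\ln M+1$ times in the phase.
A phase therefore costs $O(k\log(2M)\log n)$ queries.

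When the phase ends, every $\sigma\in\sol(L)$ violates fewer than $u/(2k)$
members of $U(L,P)$.
Lemma~\ref{lem:cover}(a) then gives $|U(L,P)|<u/2$.
So there are at most $\log_2|B|+1=O(\log n)$ phases.
\end{proof}

On the bias of Theorem~\ref{thm:threshold} this learner makes $O(n^2\log^3n)$ queries,
while the chain length is $\binom nr$.
For $r\ge3$, the chain-length bound is thus not tight for deterministic learners either.

\section{Concluding Remarks}

We showed that non-redundancy determines the randomized query complexity of
constraint acquisition up to a polylogarithmic factor,
for every finite language and every bias drawn from it.
The reason is that one random order of the variables leaves few needed scopes,
and that every rejected example uncovers a new one.

Three questions remain.
The first is whether $\widetilde O(\NRD(B))$ queries suffice deterministically;
Theorem~\ref{thm:det} leaves a gap of up to a factor $\widetilde O(\NRD(B))$.
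The second is whether the exponent of $\log n$ in Theorem~\ref{thm:main}
must grow with the arity.
The third concerns the bias of \emph{all} constraints of a fixed language,
which our examples do not cover.
By our characterization, the chain-length bound is tight there for randomized learners,
up to polylogarithmic factors, exactly when $\CL=\widetilde O(\NRD)$.
That is now a purely combinatorial question about the language.

\end{document}
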